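\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\UE}{\mathcal{U}}
\newcommand{\bulk}[1]{\mathbf{B}^{#1}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\qu}[1]{#1/{\approx}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Sculptures without Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A higher-dimensional automaton (HDA) can be sculpted if it embeds into a single hypercube. Fahrenberg, Johansen, Trotter and Ziemia\'nski showed that a connected HDA with non-repeating events can be sculpted precisely when it has a proper event identification, and concluded that sculptability is decidable. Their proof goes through homotopy and normal forms of paths. We give a short proof which looks at one step at a time and uses neither. It rests on the observation that a cell differs from its faces, so that under a proper identification every step must start or terminate a new event. The hypothesis of non-repeating events is not needed. The same equations yield a polynomial-time test for proper identifications and a short correctness proof for a backtracking decision procedure.
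\end{abstract}

\maketitle

\section{Introduction}

Higher-dimensional automata (HDA), due to Pratt~\cite{Pratt91} and van Glabbeek~\cite{Glabbeek91,Glabbeek06}, model concurrency by adding squares, cubes and higher cells to ordinary automata. A cell of dimension $n$ stands for $n$ activities that are in progress together. The model does not say, however, when two transitions are occurrences of the same \emph{event}. In event-based models such as Johansen's ST-structures~\cite{Johansen16} this information is given from the outset, and a configuration just records which events have started and which have terminated.

Pratt~\cite{Pratt00} proposed to obtain HDA by \emph{sculpting}, that is, by deleting cells from one large cube, whose coordinates can then serve as events. Fahrenberg, Johansen, Trotter and Ziemia\'nski~\cite{FJTZ21} made this precise and found that even acyclic HDA may fail to be sculptures. The theorem behind their decision algorithm \cite[Thm.~4.23]{FJTZ21} says that a connected HDA with non-repeating events can be sculpted iff its transitions can be grouped into events so that three conditions hold. The events can be ordered compatibly with the squares; paths to the same cell start and terminate the same events; and paths to different cells are distinguished by the events they start and terminate. Such a grouping is a \emph{proper event identification}.

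Figure~\ref{fig:square} illustrates the conditions. If its four transitions are regarded as four events, then the two paths to the upper right state disagree. Identifying $a$ with $c$ and $b$ with $d$ makes them agree, but gives the same configuration to the two intermediate states. Identifying $a$ with $d$ and $b$ with $c$ is proper and exhibits the HDA as the boundary of a square.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, scale=1.5,
  st/.style={circle,draw,inner sep=1.5pt}]
  \node[st,label=left:$I$] (p) at (0,0) {};
  \node[st] (q) at (1,0) {};
  \node[st] (r) at (0,1) {};
  \node[st] (u) at (1,1) {};
  \draw[->] (p) -- node[below] {$a$} (q);
  \draw[->] (q) -- node[right] {$b$} (u);
  \draw[->] (p) -- node[left] {$c$} (r);
  \draw[->] (r) -- node[above] {$d$} (u);
\end{tikzpicture}
\caption{The interleaving square, as in \cite{FJTZ21}.}
\label{fig:square}
\end{figure}

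In this paper we give a direct proof of that theorem. The proof in~\cite{FJTZ21}, the only one we know of, first studies the configurations of paths before any identification is made. It shows that they are invariant under homotopy, moves every path into a normal form, and uses the normal form and the non-repetition of events to determine which events are running at the end of a path. Together with the passage to the quotient, this takes ten intermediate results (4.6--4.13, 4.16 and 4.21 there).

We pass to the quotient first. A proper identification assigns configurations to cells injectively, so no step can leave the configuration unchanged. Hence each step starts or terminates a \emph{new} event, and the running events of a cell can be found by counting. This replaces all ten results. The only other ingredient is a short computation with face maps.

The definitions, and the two constructions that translate between embeddings and identifications, are those of~\cite{FJTZ21}; what is new is the verification. Our use of injectivity has a precursor in \cite[Lem.~4.21]{FJTZ21}, where it is applied to paths that have been reduced to sequences of transitions. Universal labels are developed further in~\cite{FJSZ21}. Reading off coordinates from the edge labels along a path is a much older idea: Havel and Mor\'avek~\cite{HM72} characterize the subgraphs of hypercubes by edge colorings in this way, and Dolbilin, Shtan'ko and Shtogrin~\cite{DSS95} give criteria for mapping cubical manifolds into cubic lattices. Our proofs do not depend on any result from these papers.

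\topic{Structure of the paper}
Section~\ref{sec:hda} fixes notation and contains the computation with face maps. Section~\ref{sec:sculpt} states and proves the characterization, Theorem~\ref{thm:main}. Section~\ref{sec:decide}, which is not needed for that proof, derives the decision procedures.

\section{HDA and Universal Labels}\label{sec:hda}

\topic{Precubical sets}
A \emph{precubical set} $Q$ consists of disjoint sets $Q_n$ of \emph{$n$-cells}, $n\ge0$, and \emph{face maps} $s_i,t_i\colon Q_n\to Q_{n-1}$, $1\le i\le n$, subject to
\begin{equation}\label{eq:precub}
  \beta_j\alpha_k=\alpha_k\beta_{j+1}\qquad(k\le j,\quad \alpha,\beta\in\{s,t\}).
\end{equation}
Cells of dimension $0$, $1$ and $2$ are \emph{states}, \emph{transitions} and \emph{squares}.

\topic{Higher-dimensional automata}
An \emph{HDA} is a finite precubical set with an initial state $I$. An \emph{embedding} of HDA is an injective map that preserves dimensions, face maps and the initial state.

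For $q\in Q_n$ and $1\le i\le n$ there is an \emph{$s$-step} from $s_iq$ to $q$ and a \emph{$t$-step} from $q$ to $t_iq$; the index $i$ is part of the step. A \emph{rooted path} $\pi$ is a finite, possibly empty, sequence of consecutive steps beginning at $I$, and $\en(\pi)$ is the cell where it ends. An HDA is \emph{connected} if every cell is the end of a rooted path.

\topic{Universal labels}
The set $\UE(Q)$ of \emph{universal labels} is the quotient of $Q_1$ by the least equivalence that relates $s_iz$ to $t_iz$ for all squares $z$ and $i=1,2$. We write $\lambda(e)$ for the class of a transition $e$. The \emph{$i$-th label} of $q\in Q_n$ is
\[
  \lambda_i(q)=\lambda(s_1\cdots s_{i-1}\,s_{i+1}\cdots s_n\,q).
\]
Thus $\lambda_1(e)=\lambda(e)$ for a transition $e$, while a square $z$ has $\lambda_1(z)=\lambda(s_2z)$ and $\lambda_2(z)=\lambda(s_1z)$. Let $\lessdot$ be the transitive closure of $\{(\lambda_1(z),\lambda_2(z))\mid z\in Q_2\}$.

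Consecutive labels of a cell always meet in a square. This is also observed in the proof of \cite[Lem.~2.2]{FJTZ21}.

\begin{lem}\label{lem:square}
For $q\in Q_n$ and $1\le i<n$ there is a square $z$ with $\lambda_1(z)=\lambda_i(q)$ and $\lambda_2(z)=\lambda_{i+1}(q)$.
\end{lem}

\begin{proof}
Take $z=s_1\cdots s_{i-1}\,s_{i+2}\cdots s_n\,q$. By \eqref{eq:precub}, moving a face map to the right past $s_1,\dots,s_{i-1}$ raises its index by one each time. Hence
\[
  s_2z=s_1\cdots s_{i-1}\,s_{i+1}\,s_{i+2}\cdots s_n\,q,\qquad
  s_1z=s_1\cdots s_{i-1}\,s_{i}\,s_{i+2}\cdots s_n\,q. \qedhere
\]
\end{proof}

\section{Sculptures and Event Identifications}\label{sec:sculpt}

\begin{defi}
Let $E$ be a finite linearly ordered set of \emph{events}. The \emph{bulk} $\bulk{E}$ is the HDA whose cells are the \emph{ST-configurations} $(S,T)$, $T\subseteq S\subseteq E$, with initial state $(\emptyset,\emptyset)$. The elements $a_1<\dots<a_n$ of $S\setminus T$ are the \emph{running events} of $(S,T)$. This cell has dimension $n$ and faces
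\[
  s_i(S,T)=(S\setminus\{a_i\},\,T),\qquad t_i(S,T)=(S,\,T\cup\{a_i\}).
\]
An HDA \emph{can be sculpted} if it embeds into a bulk.
\end{defi}

Up to isomorphism, $\bulk{E}$ is the bulk $\bulk{d}$ of \cite[Sec.~3]{FJTZ21} with $d=|E|$.

To a rooted path $\pi$ in an HDA $Q$ we attach two subsets of $\UE(Q)$, as in \cite[Def.~4.5]{FJTZ21}. The set $S_\pi$ collects $\lambda_i(q)$ for each $s$-step $s_iq\to q$ of $\pi$, and $T_\pi$ collects $\lambda_i(q)$ for each $t$-step $q\to t_iq$. For an equivalence $\approx$ on $\UE(Q)$, we write $\qu{X}$ for the set of classes of elements of $X\subseteq\UE(Q)$. The \emph{quotient preorder} on $\qu{\UE(Q)}$ is the least preorder with $[a]\le[b]$ whenever $a\lessdot b$.

\begin{defi}[{\cite[Def.~4.19]{FJTZ21}}]\label{def:proper}
An equivalence $\approx$ on $\UE(Q)$ is a \emph{proper event identification} if, for all rooted paths $\pi,\pi'$,
\begin{enumerate}
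\item[(P1)] the quotient preorder is antisymmetric;
\item[(P2)] $\en(\pi)=\en(\pi')$ implies $(\qu{S_\pi},\qu{T_\pi})=(\qu{S_{\pi'}},\qu{T_{\pi'}})$;
\item[(P3)] $(\qu{S_\pi},\qu{T_\pi})=(\qu{S_{\pi'}},\qu{T_{\pi'}})$ implies $\en(\pi)=\en(\pi')$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:main}
For a connected HDA $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ can be sculpted.
\item $Q$ has a proper event identification.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\Rightarrow$(1). Let $\approx$ be proper and $E=\qu{\UE(Q)}$. By (P1), we can extend the quotient preorder to a linear order on $E$. Write $\ell_i(q)\in E$ for the class of $\lambda_i(q)$. By connectedness and (P2) we can define
\[
  h(q)=(S(q),T(q))=(\qu{S_\pi},\qu{T_\pi})\qquad\text{for any rooted $\pi$ with $\en(\pi)=q$},
\]
and $h$ is injective by (P3). We show that it is an embedding into $\bulk{E}$.

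We have $h(I)=(\emptyset,\emptyset)$. Extending a rooted path to $s_iq$, or to $q$, by one step gives
\begin{equation}\label{eq:step}
  h(q)=\bigl(S(s_iq)\cup\{\ell_i(q)\},\;T(s_iq)\bigr),\qquad
  h(t_iq)=\bigl(S(q),\;T(q)\cup\{\ell_i(q)\}\bigr).
\end{equation}
The cells $s_iq$ and $t_iq$ differ from $q$, as they have smaller dimension. Since $h$ is injective, both unions in \eqref{eq:step} must add a new element. Therefore
\begin{equation}\label{eq:fresh}
  \ell_i(q)\notin S(s_iq),\qquad \ell_i(q)\in S(q)\setminus T(q).
\end{equation}
So an $s$-step raises the dimension by one and adds a new element to $S$, and a $t$-step lowers the dimension by one and adds an element of $S\setminus T$ to $T$. Induction along a rooted path yields $T(q)\subseteq S(q)$ and $|S(q)\setminus T(q)|=\dim q$. Thus $h(q)$ is a cell of $\bulk{E}$ of the same dimension as $q$.

For a square $z$ we have $\ell_1(z)\le\ell_2(z)$ by the choice of the order. The inequality is strict, because by \eqref{eq:fresh} the set $S(s_1z)$ contains $\ell_1(s_1z)=\ell_2(z)$ but not $\ell_1(z)$. Lemma~\ref{lem:square} now gives $\ell_1(q)<\dots<\ell_n(q)$ for every $q\in Q_n$. These $n$ events lie in the $n$-element set $S(q)\setminus T(q)$, so $\ell_i(q)$ is the $i$-th running event of $h(q)$. Hence \eqref{eq:step} and \eqref{eq:fresh} say that $h(s_iq)=s_ih(q)$ and $h(t_iq)=t_ih(q)$.

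\smallskip
(1)$\Rightarrow$(2). Let $f\colon Q\to\bulk{E}$ be an embedding. For a transition $e$, let $\ev(e)$ be the unique running event of $f(e)$. If $z$ is a square and $f(z)$ has running events $a_1<a_2$, then
\[
  \ev(s_2z)=\ev(t_2z)=a_1<a_2=\ev(s_1z)=\ev(t_1z).
\]
So $\ev$ induces a map $\ev\colon\UE(Q)\to E$, and $a\lessdot b$ implies $\ev(a)<\ev(b)$. Put $a\approx b$ iff $\ev(a)=\ev(b)$, and identify each class with its value in $E$. The quotient preorder is then contained in the order of $E$, which proves (P1).

In a bulk, $s_1\cdots s_{i-1}s_{i+1}\cdots s_n$ deletes all running events of an $n$-cell but the $i$-th. So $\ev(\lambda_i(q))$ is the $i$-th running event of $f(q)$. This is the event that the step $s_iq\to q$ adds to the first component of $f$, and that the step $q\to t_iq$ adds to the second. As $f(I)=(\emptyset,\emptyset)$, induction on $\pi$ gives
\[
  f(\en(\pi))=(\qu{S_\pi},\qu{T_\pi}).
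\]
Now (P2) holds because $f$ is a function, and (P3) because $f$ is injective.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} is \cite[Thm.~4.23]{FJTZ21} without the hypothesis of \emph{non-repeating events}, which asks that a path through states and transitions never meet the same universal label twice. We have also not used the standing assumption of that paper that $Q$ is \emph{ordered}, i.e., that $\lessdot$ is irreflexive. The image of $h$ is the quotient by $\approx$ of the ST-structure $\{(S_\pi,T_\pi)\mid\pi\text{ rooted}\}$, so the proof also identifies $Q$ with that quotient.
\end{rem}

In \cite[Def.~4.19]{FJTZ21}, condition (P1) is followed by a reformulation: $a\lessdot b$, $c\lessdot d$, $a\approx d$ and $b\approx c$ should force all four labels to be equivalent. This excludes only cycles of length two in the quotient. The proof there uses (P1) as stated above, and the next example shows that the theorem has to be read in this way.

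\begin{exa}
Take all states and transitions of the bulk on $\{1<\dots<5\}$, and call the running event of a transition its \emph{direction}. Add the squares
\[
  (\{1,2\},\emptyset),\qquad(\{2,3,4\},\{4\}),\qquad(\{1,3,5\},\{5\}),
\]
exchanging the face indices $1$ and $2$ in the last one. The resulting HDA is connected and has non-repeating events. The squares share no transitions, so $\lessdot$ consists of three pairs on six distinct labels, with directions $(1,2)$, $(2,3)$ and $(3,1)$. In particular, the HDA is ordered. Equality of direction satisfies (P2), (P3) and the four-label condition.

Suppose that this HDA embeds into a bulk. The boundary of each two-dimensional face of the $5$-cube, filled or not, consists of two routes with common ends and different middle states. Their images perform the same two events in opposite orders. Hence all transitions of direction $k$ receive the same event $a_k$, and the three squares force $a_1<a_2<a_3<a_1$, a contradiction.
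\end{exa}

\section{Deciding Sculptability}\label{sec:decide}

Let $Q$ be a connected HDA, given by its cells and the table of its face maps. Definition~\ref{def:proper} refers to all rooted paths, but the equations \eqref{eq:step} allow us to work with one path per cell.

\begin{prop}\label{prop:test}
Whether an equivalence $\approx$ on $\UE(Q)$ is proper can be tested in polynomial time. Hence sculptability of connected HDA is decidable and belongs to $\mathsf{NP}$.
\end{prop}

\begin{proof}
Condition (P1) says that the directed graph on the classes, with an arc $\ell_1(z)\to\ell_2(z)$ for each square $z$, has no cycles other than loops. Next, use breadth-first search to choose a rooted path $\pi_q$ to each cell $q$, with $\pi_I$ empty, and put $h(q)=(\qu{S_{\pi_q}},\qu{T_{\pi_q}})$. If (P2) holds, then $h$ satisfies \eqref{eq:step}. Conversely, \eqref{eq:step} gives $h(\en(\pi))=(\qu{S_\pi},\qu{T_\pi})$ by induction on $\pi$, and hence (P2). Given (P2), condition (P3) says that $h$ is injective. All these checks take polynomial time. By Theorem~\ref{thm:main}, a proper identification is a certificate for sculptability.
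\end{proof}

Rather than trying all equivalences, one can merge labels only when (P2) demands it. This is the repair strategy of \cite[Sec.~4]{FJTZ21}, which we carry out one pair of labels at a time. Starting with equality, treat an equivalence $\sim$ on $\UE(Q)$ as follows.
\begin{enumerate}
\item If $\sim$ satisfies (P2), accept if it is proper, and otherwise backtrack.
\item If not, a violated instance of \eqref{eq:step} provides rooted paths $\pi,\pi'$ with the same end, a component $X\in\{S,T\}$, and a label $a\in X_\pi$ that is $\sim$-equivalent to no label in $X_{\pi'}$. For each $b\in X_{\pi'}$ in turn, merge the classes of $a$ and $b$ and treat the resulting equivalence.
\end{enumerate}

\begin{prop}
This search terminates, and it accepts iff $Q$ can be sculpted.
\end{prop}

\begin{proof}
Branching is finite and every merge reduces the number of classes, so the search terminates. If it accepts, then $Q$ can be sculpted by Theorem~\ref{thm:main}.

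Conversely, let $\approx$ be proper. If ${\sim}\subseteq{\approx}$ in case~(2), then (P2) for $\approx$ gives some $b\in X_{\pi'}$ with $a\approx b$, and this merge stays inside $\approx$. So some branch reaches an equivalence ${\sim}\subseteq{\approx}$ satisfying (P2). It inherits (P3) from $\approx$. It also satisfies (P1): the proof of Theorem~\ref{thm:main} orders the $\approx$-classes so that $\ell_1(z)<\ell_2(z)$ for every square $z$, which rules out cycles among the $\sim$-classes. Thus the search accepts.
\end{proof}

\section{Conclusion}

We have proved that a connected HDA can be sculpted iff it has a proper event identification, using only the precubical identities and induction along paths. The injectivity required of such an identification already forces each step to act on a new event, which makes an analysis of paths up to homotopy unnecessary. The resulting step equations also place sculptability in $\mathsf{NP}$. We have not addressed lower bounds for this problem.

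\end{document}
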